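# Island Formula and First-Order Page Transition in the Dissipative Sachdev-Ye-Kitaev Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative Sachdev-Ye-Kitaev (SYK) model has been proposed as a minimal setting for replica wormholes, on the evidence of a numerically observed transition in its second Rényi entropy. In this letter we determine its von Neumann entropy at all times and all dissipation strengths, for the infinite-temperature thermofield double in the limit of large $N$ and large $q$. The answer is an island formula: a minimum, over sets of times, of an explicit single-fermion entropy. We prove it for typical couplings, without continuation in the replica number or any assumption about dominant saddles. The resulting Page curve has a first-order transition at every dissipation strength, where an island of finite length appears. We also obtain the large-$q$ purity at all times and find that it is smooth at leading order.

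---

A many-body system in a Markovian environment [1] gradually passes its entanglement to that environment. The initial rate follows from correlation functions. The end of the process is harder to describe, because the environment then holds correlations that no few-body observable detects.

The same difficulty underlies the black hole information problem. There the Page curve [2] is recovered by minimizing a semiclassical entropy over islands [3], a rule derived from replica wormholes by continuation in the replica number [4]. The SYK model [5] allows microscopic tests, and competing replica saddles have been found in SYK systems with explicit baths [6] and with Brownian couplings [7]. For the Lindbladian SYK model [8, 9], Wang, Liu, Zhang and García-García [10] computed the annealed second Rényi entropy. Their $q=4$ numerics show a first-order transition that becomes a crossover at strong dissipation. Their large-$q$ solution covers short and long times and leaves the intermediate regime open.

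Less is known about the von Neumann entropy. Dadras and Kitaev [11] obtained its early growth at weak coupling, including a logarithmic enhancement. Chen, Sun and Zhang [12] estimated the Page time of a weakly dissipative Brownian model by intersecting such a perturbative growth law with the maximal entropy. In this letter we find the whole von Neumann curve for the model of Ref. [10] at large $q$, with static couplings and arbitrary dissipation. Proofs are given in the Supplemental Material (SM).

***Model.—*** We take $N$ Majorana fermions with $\{\chi_i,\chi_j\}=\delta_{ij}$ and

$$
H=\mathrm i^{q/2}\sum_{i_1<\dots<i_q}J_{i_1\dots i_q}\,\chi_{i_1}\cdots\chi_{i_q}. \tag{1}
$$

Here $N$ and $q$ are even, and the couplings are independent centered Gaussians of variance $(q-1)!\,J^2/N^{q-1}$. Two copies L and R start in the infinite-temperature thermofield double, which obeys $\chi_{{\rm L},j}|{\rm TFD}\rangle=-\mathrm i\chi_{{\rm R},j}|{\rm TFD}\rangle$ and $H_{\rm L}|{\rm TFD}\rangle=H_{\rm R}|{\rm TFD}\rangle$. They evolve by

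$$
\partial_t\rho=-\mathrm i[H_{\rm L}+H_{\rm R},\rho]+\mu\sum_{x={\rm L,R}}\sum_{j=1}^N\Big(\chi_{x,j}\,\rho\,\chi_{x,j}-\tfrac12\rho\Big). \tag{2}
$$

We study $S=-{\rm Tr}\,\rho\ln\rho$ for a given realization of the couplings, and write $S_\alpha$ for the Rényi entropies.

We send $N\to\infty$ and then $q\to\infty$, at fixed positive $\mathcal J^2=qJ^2/2^{q-1}$ and $\hat\mu=q\mu$. A single fermion then decays at a known rate $\Gamma$ [8], and the problem has two dimensionless parameters:

$$
\Gamma=\frac{\sqrt{\hat\mu^2+4\mathcal J^2}}{q},\qquad \theta=2\Gamma t,\qquad r_0=\frac{\mu}{\Gamma}\in(0,1). \tag{3}
$$

Thus $r_0$ is the fraction of the decay caused by the environment. The rest is caused by the interactions.

***Island Formula.—*** For a function $r:[0,\theta]\to[0,1]$ and $z>1$, set $w=1/(z^2-1)$ and define

$$
s[r]=\int_1^\infty\!dz\;w\int_0^\theta\!du\;r(u)P(u),\qquad P'=2(1-r)-2P-2wrP^2,\quad P(0)=1. \tag{4}
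$$

This is the entropy collected by an observer who receives a fraction $r(u)$ of the output of one decaying Majorana fermion.

An *island* is a finite union of intervals $I\subset[0,\theta]$. Put $r_I=1$ on $I$ and $r_I=r_0$ elsewhere, and let

$$
\boxed{\,s_*(\theta)=\inf_I s[r_I].\,} \tag{5}
$$

**Theorem 1.** *Fix $\mathcal J,\hat\mu,\theta$ and $\epsilon>0$. For every sufficiently large even $q$, the probability over the couplings that $|S/N-s_*(\theta)|>\epsilon$ tends to zero as $N\to\infty$.*

The empty island gives the analog of Hawking's result,

$$
s_{\rm H}(\theta)=\frac12\int_1^\infty\!dz\,\ln\Big[e^{-\theta}\Big(\cosh\lambda\theta+\frac{1+2wr_0}{\lambda}\sinh\lambda\theta\Big)\Big],\qquad\lambda=\sqrt{1+4wr_0(1-r_0)}. \tag{6}
$$

It grows without bound, with asymptotic slope

$$
v=\frac12\int_1^\infty(\lambda-1)\,dz=\frac12\big[1-\mathbf E+4r_0(1-r_0)\,\mathbf K\big], \tag{7}
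$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $|1-2r_0|$. The full island $I=[0,\theta]$ gives $h\big(\tfrac{1-e^{-\theta}}2\big)<\ln2$, with $h$ the binary entropy. A nonempty island must therefore take over eventually.

***Origin of the Islands.—*** We outline the proof. By a recent bound [13] (see also [14]), $\|H\|t=O(N/q)$. The Dyson series in $H$ can therefore be cut off at $O(N/q)$ vertices. The total weight of the remaining diagrams is $e^{O(N\ln q/q)}$, which is negligible for an entropy density. A measurement on the environment that succeeds with probability close to one then fixes the density in time of the uncontracted vertices.

Each diagram is a matrix, from system to environment, whose entries are polynomials in the Gaussian couplings. The iterated noncommutative Khintchine inequality [15, 16] controls its singular values by assigning every uncontracted vertex either to the system or to the environment. This plays the role of the minimal cut in a random tensor network [17]. For each assignment the problem factorizes over the $N$ fermions and yields Eq. (4).

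The island is the set of times whose vertices are assigned to the environment. In a replica calculation, these are the vertices contracted between different copies of the environment's density matrix. This is the wormhole pattern of Ref. [10], now confined to $I$.

***Entanglement Transition.—*** Equation (5) might allow an island to grow continuously from zero length. This does not happen.

**Theorem 2.** *For every $r_0\in(0,1)$ there is a Page time $0<\theta_{\rm P}<\infty$ such that $s_*=s_{\rm H}$ for $\theta\le\theta_{\rm P}$ and $s_*<s_{\rm H}$ for $\theta>\theta_{\rm P}$. The transition is first order: for some $\Delta>0$,*

$$
s_*(\theta)\le s_{\rm H}(\theta)-\Delta\,(\theta-\theta_{\rm P}) \tag{8}
$$

*just after $\theta_{\rm P}$. Moreover $s_*\to\ln2$ as $\theta\to\infty$. If $r_0\le\frac12$, then $(1-6v)\ln2\le s_*\le\ln2$ for all $\theta\ge\theta_{\rm P}$.*

The transition line of $s_*$ thus has no end point. At weak dissipation $v\simeq\frac{r_0}{2}\ln\frac{4e}{r_0}$, and the curve reduces to $s_*=\min\{v\theta,\ln2\}+O(v)$, with

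$$
t_{\rm P}=\frac{\ln2}{2\Gamma v}+O(\Gamma^{-1})\simeq\frac{\ln2}{\mu\ln(4e\Gamma/\mu)}. \tag{9}
$$

The logarithm is of the kind found perturbatively in Refs. [11, 12]. It makes $t_{\rm P}$ parametrically earlier than the time $\ln2/2\mu$ at which the two purity saddles of Ref. [10] cross.

***Purity at All Times.—*** The intermediate regime of the second Rényi entropy can also be settled at large $q$.

**Theorem 3.** *For every realization of $H$ and every $\delta\in(0,1]$,*

$$
0\le S_2+N\ln\frac{1+e^{-4\mu t}}{2}\le2\mu Nt\,\delta+\frac{80\pi\|H\|t}{\delta}. \tag{10}
$$

At fixed $\theta$ and with $\delta=q^{-1/2}$, the right side is $O(N/\sqrt q)$ for typical couplings. Hence $S_2/N\to-\ln[(1+e^{-4\mu t})/2]$.

This curve reproduces the two limits $2\mu t$ and $\ln2$ of Ref. [10], but it joins them smoothly and lies $\ln(5/4)$ below their crossing. There is no conflict with the $q=4$ numerics. Equation (10) allows singularities whose size vanishes as $q\to\infty$, like those of the dissipative form factor [18]. It does show that, at leading order in large $q$, the purity sees neither the interactions nor the Page transition.

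***Conclusions.—*** We have derived an island formula for the von Neumann entropy directly from the dissipative SYK dynamics. It gives the Page curve at all times and a first-order transition at all dissipation strengths. Our results concern infinite temperature and the limit $q\to\infty$. At large finite $q$ they place the entropy close to a curve with a kink, but do not prove that it is nonanalytic. The extensions to $q=4$ and to finite temperature remain open.

---

# Supplemental Material

Section I sets up the purification and states the inputs taken from earlier work. Section II solves the single-site problem. Sections III, IV and V prove Theorems 1, 2 and 3. Constants $C$ do not depend on $N$ or $q$ unless indicated.

## I. QUANTUM TRAJECTORIES

### A. Purification

Let $\psi_j=\sqrt2\chi_j$, and let $\psi_A$ be the Hermitian unitary monomial on $A\subset\{1,\dots,N\}$. These monomials form an orthonormal basis of the $2^N$-dimensional operator space $F$, with inner product given by the normalized trace. The map $X\mapsto X_{\rm L}|{\rm TFD}\rangle$ identifies $F$ with the two-sided Hilbert space. The size operator is defined by $\hat n\psi_A=|A|\psi_A$.

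Equation (2) applies each unitary $\psi_{x,j}$ at Poisson times of rate $\mu/2$. Up to phases, operations on L multiply $X$ from the left and operations on R multiply it from the right. The two histories therefore join into a single history of length $T=2t$:

$$
\rho=\mathbb E_\xi\,|U_\xi\rangle\langle U_\xi| .
$$

Here $\xi=(\xi_1,\dots,\xi_N)$ consists of independent Poisson processes of rate $\mu/2$ on $[0,T]$. The unitary $U_\xi$ is the evolution under $H$, with $\psi_j$ inserted at the times in $\xi_j$. We write $\tau$ for physical time and $u=\Gamma\tau\in[0,\theta]$.

The environment is $E=\bigotimes_jE_j$, where $E_j$ is the $L^2$ space of $\xi_j$. We purify $\rho$ by $\Psi(\xi)=\eta(\xi)U_\xi$. The phase $\eta$ is chosen so that $\eta(\xi)$ times the time-ordered product of the jumps alone equals $\psi_{{\rm odd}(\xi)}$, where ${\rm odd}(\xi)=\{j:|\xi_j|\text{ is odd}\}$.

We regard $\Psi$ as a matrix with rows in $E$ and columns in $F$. For any such matrix with $\|M\|_2=1$, the Schatten norms give the entanglement entropies:

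$$
\ln\|M\|_{2\alpha}=\frac{1-\alpha}{2\alpha}\,S_\alpha(M). \tag{S1}
$$

Finally, consider the map $X\mapsto\pm U_\xi^\dagger XU_\xi$, with the minus sign when $X$ and $U_\xi$ are both odd. A jump on site $j$ multiplies $\psi_A$ by $(-1)^{|A\cap\{j\}|}$. The average of this map over $\xi$ is therefore $e^{T\mathcal L}$, with

$$
\mathcal L=\mathrm i\,{\rm ad}_H-\mu\hat n. \tag{S2}
$$

### B. Norm of the Hamiltonian

Write $H=\sigma\binom Nq^{-1/2}\sum_{|A|=q}g_A\psi_A$ with standard Gaussians $g_A$. Then $\sigma^2\le N\mathcal J^2/2q^2$.

Reference [13] proves that, for $q^2<N/16$, one has $\mathbb E\|H/\sigma\|\le\sqrt{2N}/q+O(1)$. It also proves that a deviation $x$ from the mean has probability at most $2e^{-\Omega(Nx^2)}$. Since $q\Gamma\ge2\mathcal J$, with probability tending to one

$$
\|H\|T\le\theta N/q. \tag{S3}
$$

We also have $\sigma T\le\theta\sqrt N$.

### C. Two-point function

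Let $G_1(\tau)$ and $G_2(\tau)$ be the disorder averages of $\langle X,e^{\tau\mathcal L}X\rangle$ for $X=\psi_1$ and $X=\psi_1\psi_2$. Each of their Taylor coefficients is a finite sum of Wick contractions. We use the standard melonic limit of these coefficients [5, 8]: as $N\to\infty$ they tend to the coefficients of $G$ and $G^2$, respectively, where

$$
G'(\tau)=-\mu G(\tau)-\frac{2\mathcal J^2}{q}\int_0^\tau G(\tau')^{q-1}G(\tau-\tau')\,d\tau',\qquad G(0)=1. \tag{S4}
$$

The large-$q$ solution is known [8]. The next lemma supplies the convergence we need.

**Lemma 1.** *At fixed $q$, $G_1\to G$ and $G_2\to G^2$ locally uniformly on $[0,\infty)$. As $q\to\infty$, $G(u/\Gamma)\to e^{-u}$ uniformly on $[0,\theta]$.*

*Proof.* The vector $\mathcal L^kX$ has degree at most $k$ in the $g_A$ and size at most $2+kq$. Split each $g_A$ into raising and lowering operators for Hermite polynomials. A monomial of size $n$ anticommutes with at most a fraction $qn/N$ of the $\psi_A$. By Cauchy–Schwarz, the raising part of ${\rm ad}_H$ thus has norm at most $[4(k+1)\sigma^2qn/N]^{1/2}$ on vectors of degree $\le k$ and size $\le n$. The lowering part is its adjoint.

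It follows that $\|\mathcal L^kX\|\le C_q^kk!$ in mean square, uniformly in $N$. Since $e^{\tau\mathcal L}$ is a contraction, the same bound holds for the $k$th derivatives of $G_1$ and $G_2$ at every $\tau\ge0$. These functions are therefore analytic and uniformly bounded near $[0,\infty)$, and Vitali's theorem gives the first claim.

As long as $G>0$, Eq. (S4) gives $G^{q-1}\le e^{-\hat\mu\tau/2}$ and $G'=O(1/q)$. Hence

$$
qG'=-\Big(\hat\mu+2\mathcal J^2\int_0^\tau G^{q-1}\Big)G+O(1/q).
$$

For bounded $\tau$, the function $q\ln G$ tends to the solution of $f'=-\hat\mu-2\mathcal J^2\int_0^\tau e^f$. That solution is $e^f=\cosh^2\!B/\cosh^2(B+\mathcal J\tau\cosh B)$, with $\hat\mu=2\mathcal J\sinh B$. By dominated convergence, the bracket tends to $-f'(\infty)=q\Gamma$ as $q,\tau\to\infty$. Integrating gives the second claim and shows that $G$ stays positive up to time $T$. ∎

## II. THE SINGLE-SITE PROBLEM

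A *chain* is a finite time-ordered sequence of steps, each of type *row* or *column*. Step $i$ is hit independently with probability $\varepsilon_i\le\frac12$, which we call its weight.

Let $a$ and $b$ be the sets of row hits and column hits. Let ${\rm cr}(a,b)$ count the pairs in which a hit in $a$ precedes a hit in $b$. Define

$$
m(a;b,\pi)=\delta_{\pi,\,|a|\bmod2}\,(-1)^{{\rm cr}(a,b)},\qquad\pi\in\{0,1\}. \tag{S5}
$$

This is a kernel between the $L^2$ spaces of the hits, with counting measure on $\pi$. It has $\|m\|_2=1$.

**Lemma 2.** *Consider chains of total weight at most $C$.*

*(a) Deleting steps does not increase $S(m)$.*

*(b) $S_\alpha(m)\to S(m)$ uniformly as $\alpha\to1$.*

*(c) Place the steps in $[0,\theta]$. Suppose that $\max_i\varepsilon_i\to0$, and that the row and column weights converge weakly to $\frac12r\,du$ and $\frac12(1-r)\,du$. Then $S(m)\to s[r]$. This remains true if column steps are added within $o(1)$ of the endpoints.*

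*Proof.* Inserting a column step conjugates the row state by a diagonal sign with probability $\varepsilon_i$. Inserting a row step conjugates the column state, with probability $\varepsilon_i$, by a diagonal sign and a flip of $\pi$. Mixtures of unitaries do not decrease entropy, which proves (a).

*Gaussian form.* Take one Majorana operator $\gamma$, belonging to a mode in its vacuum. For each step take a further mode in its vacuum, with Majorana operators $\zeta_i,\tilde\zeta_i$. Apply the unitaries $\sqrt{1-\varepsilon_i}+\sqrt{\varepsilon_i}\,\zeta_i\gamma$ in time order. The bilinears $\zeta_i\gamma$ anticommute with each other, so sorting them into rows and columns produces $(-1)^{{\rm cr}(a,b)}$. The final state thus equals $m$ up to unitaries on each side.

With $\cos\varphi_i=1-2\varepsilon_i$, step $i$ acts as the rotation

$$
\zeta_i^{\rm out}=\zeta_i\cos\varphi_i+\gamma_i\sin\varphi_i,\qquad\gamma_{i+1}=\gamma_i\cos\varphi_i-\zeta_i\sin\varphi_i ,
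$$

and it leaves $\tilde\zeta_i$ fixed. Write the row outputs as $\mathsf A\,\zeta_{\rm row}+\mathsf B\,(\gamma_1,\zeta_{\rm col})$, so that $\mathsf{AA}^T+\mathsf{BB}^T=1$. The row state is Gaussian with covariance block $\mathsf A$. Its spectrum is a product of pairs $(\nu_n,1-\nu_n)$ with $\nu_n\le\frac12$ [19], where $4\nu_n(1-\nu_n)$ are the eigenvalues of $\mathsf{BB}^T$.

The elementary identity $h(\nu)=\frac12\int_1^\infty\ln[1+4w\nu(1-\nu)]\,dz$ now gives

$$
S(m)=\frac12\int_1^\infty dz\,\ln D(w),\qquad D(w)=\det(1+w\,\mathsf{BB}^T). \tag{S6}
$$

*The determinant.* Treat $\gamma_1$ and $\zeta_{\rm col}$ as independent standard real Gaussians, and set $\zeta_{\rm row}=0$. Observe each row output with independent noise of variance $1/w$. Let $P_i$ be the variance of $\gamma_i$ given the earlier observations. The determinant of a covariance matrix is the product of the successive conditional variances, so

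$$
D=\prod_{i\in\rm row}(1+wP_i\sin^2\varphi_i).
$$

A row step sends $P$ to $P\cos^2\varphi/(1+wP\sin^2\varphi)$. A column step sends $P$ to $P\cos^2\varphi+\sin^2\varphi$. Let $X$ be the partial product for $D$, and let $Y=PX$. Starting from $X=Y=1$, the updates are linear:

$$
\text{row: }(X,Y)\mapsto(X+wY\sin^2\varphi,\;Y\cos^2\varphi),\qquad\text{column: }(X,Y)\mapsto(X,\;Y\cos^2\varphi+X\sin^2\varphi). \tag{S7}
$$

*Bounds.* We have $\sin^2\varphi_i\le4\varepsilon_i$ and $P_i\le1$, so $\ln D\le Cw$. Each step also multiplies $X+\sqrt w\,Y$ by at most $1+4\varepsilon_i\sqrt w$. Therefore

$$
0\le\ln D(w)\le C\min(w,\sqrt w). \tag{S8}
$$

In particular, at most $C\sqrt w$ eigenvalues of $\mathsf{BB}^T$ exceed $1/w$. This gives $\nu_n\le C/n^2$, which proves (b).

*Continuum limit.* Under the hypothesis of (c), the product of the matrices (S7) converges to the solution of

$$
\binom XY'=\begin{pmatrix}0&2wr\\2(1-r)&-2\end{pmatrix}\binom XY. \tag{S9}
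$$

Indeed, the time-ordered expansion is uniformly summable, and each of its terms converges because the limiting measures have no atoms. The ratio $P=Y/X$ obeys Eq. (4), and $\ln D=2w\int rP\,du$. The bound (S8) is integrable in $z$, so $S(m)\to s[r]$.

Near the endpoints the row steps have weight $o(1)$ and can be dropped. The column steps there either fix the initial vector $(1,1)$ or leave the final $X$ unchanged. ∎

The same argument shows that $s[r]$ is jointly continuous in $\theta$ and in $r$ with the weak-* topology. The functions $r_I$ are dense in the compact set $\{r_0\le r\le1\}$. Hence $s_*$ is continuous and

$$
s_*=\min_{r_0\le r\le1}s[r]. \tag{S10}
$$

Solving Eq. (S9) with $r=r_0$ gives Eq. (6). With $r=1$ it gives $D=1+w(1-e^{-2\theta})$, and hence the value quoted for the full island. The elliptic form of Eq. (7) follows from the substitution $z=1/\sin\varphi$ and one integration by parts.

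## III. PROOF OF THE ISLAND FORMULA

### A. Diagrams and cuts

Expand $U_\xi$ in its Dyson series in $H$, keeping the jumps exact. The term of order $k$ has norm at most $(\|H\|T)^k/k!$. On the event (S3), truncating at order $K=\lceil2e\theta N/q\rceil$ changes $\Psi$ by at most $2^{-K}$.

Next expand each product of couplings in Wick products. A *diagram* $\mathcal G$ consists of $k\le K$ vertex times, of which $c$ pairs are contracted into *chords*, leaving $d=k-2c$ *open* vertices. The truncated state is the sum and time integral of $(-\mathrm i\sigma)^k\Psi_{\mathcal G}$, where

$$
\Psi_{\mathcal G}=\sum_{A_1,\dots,A_d}:\!g_{A_1}\cdots g_{A_d}\!:\;M_{A_1\dots A_d}.
$$

The matrix $M_{A_1\dots A_d}$ is deterministic. It equals $\binom Nq^{-d/2}\eta(\xi)$ times the time-ordered word of jumps and vertices, averaged uniformly over the chord labels.

A *cut* is a subset $R$ of the open vertices. Let $M^R$ be the matrix obtained by adding the labels in $R$ to the row index and the other labels to the column index.

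Write $\|\cdot\|_{L^p}=(\mathbb E_g\|\cdot\|_p^p)^{1/p}$. For any deterministic projector $\Pi$ on $E$, we claim that

$$
\|\Pi\Psi_{\mathcal G}\|_{L^p}\le d^{d/2}\times\begin{cases}C^d\max_R\|\Pi M^R\|_p,&2\le p\le4,\\[2pt] \min_R\|\Pi M^R\|_p,&1\le p\le2.\end{cases} \tag{S11}
$$

To see this, take independent copies $g^{(1)},\dots,g^{(d)}$ of the couplings. The Wick product is $d^{d/2}$ times the conditional expectation of $g^{(1)}_{A_1}\cdots g^{(d)}_{A_d}$ given $d^{-1/2}\sum_ig^{(i)}=g$. By Jensen's inequality, it suffices to bound this decoupled product.

For $2\le p\le4$, the noncommutative Khintchine inequality [15] states that

$$
\Big\|\sum_Ag_AM_A\Big\|_{L^p}\le C\max\Big\{\big\|\big(\textstyle\sum_AM_A^\dagger M_A\big)^{1/2}\big\|_p,\;\big\|\big(\sum_AM_AM_A^\dagger\big)^{1/2}\big\|_p\Big\}.
$$

The two terms are the norms obtained by adding $A$ to the row index or to the column index. For $p\le2$, either term alone is an upper bound with constant one, because ${\rm Tr}\,X^{p/2}$ is concave. Applying these bounds to one copy $g^{(i)}$ at a time, as in Ref. [16], gives Eq. (S11).

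### B. Factorization over sites

Fix a cut and reorder the word as

$$
(\text{jumps})\,(\text{vertices in }R)\,(\text{other open vertices})\,(\text{chord ends}).
$$

Since $q$ is even, exchanging a vertex $\psi_A$ with any $\psi_B$ costs $(-1)^{|A\cap B|}$. This is a product of one sign per site. The chord ends then cancel in pairs, with further signs of the same form.

The first two groups multiply to a monomial $\psi_Z$ times a phase that depends only on the row index. For $R=\emptyset$ this phase is cancelled by $\eta$. Given the labels outside $R$, the final monomial determines $Z$ and conversely. We may therefore index the columns by those labels and by $\pi_j=|Z\cap\{j\}|$. Multiplication by the third group then gives a phase that depends only on the column index.

Up to these row and column phases, the entry of $M^R$ at fixed chord labels is a product over sites of

$$
(-1)^{{\rm cr}(a,a')}\;m_R(a\cup a';b,\pi)\;f_x(a\cup a',b). \tag{S12}
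$$

Here $a$ is the set of jumps on the site. The sets $a'$, $b$ and $x$ are, respectively, the vertices in $R$, the other open vertices, and the chords whose labels contain the site. The kernel $m_R$ has the form (S5).

The factor $f_x$ is a sign depending only on $x$, times one minus sign for each pair of a chord in $x$ and a hit between its ends. We need two of its properties: $f_x$ is a row sign times a column sign, and $f_\emptyset=1$.

The sites are now coupled only by the constraints $|A|=q$. A uniform $q$-subset can be obtained by including each site independently with probability $q/N$ and conditioning on the size. The conditioning event has probability $\beta\ge(C\sqrt q)^{-1}$.

- For an open vertex, conditioning means taking a submatrix and multiplying it by $\beta^{-1/2}$.
- For a chord, we insert $\beta^{-1}\int\frac{d\vartheta}{2\pi}e^{\mathrm i\vartheta(|A|-q)}$.

At fixed angles $\vartheta$ the chord average factorizes over sites. It replaces $f_x$ by

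$$
\phi_\vartheta=\mathbb E_x\big[e^{\mathrm i\sum_{y\in x}\vartheta_y}f_x\big].
$$

Taking a submatrix does not increase Schatten norms. Also $\|\phi_\vartheta m_R\|_p\le\|m_R\|_p$ for $p\ge1$, by convexity and the first property of $f_x$. We obtain

$$
\|\Pi M^R\|_p\le(Cq)^k\|m_R\|_p^N,\qquad\|\Pi M^\emptyset\|_2\le(Cq)^k\sup_\vartheta\big\|\Pi(\phi_\vartheta m_\emptyset)^{\otimes N}\big\|_2. \tag{S13}
$$

The kernel $m_R$ is that of a chain in the sense of Sec. II. Each open vertex is a step of weight $q/N$. On a stretch $\Delta u$ without open vertices, $m_R$ depends only on the parity of the jumps. Such a stretch acts as a row step of weight $(1-e^{-r_0\Delta u})/2$, and it can be subdivided at will. The total weight is at most $\theta/2+qK/N\le C$.

It remains to add up the prefactors. The time integral gives $T^k/k!$, and there are $k!/(d!\,2^cc!)$ ways to choose the chords. The total is

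$$
W=\sum_{d+2c\le K}\frac{(Cq\,\sigma T)^{d+2c}\,d^{d/2}}{d!\,2^c\,c!}\le\exp\Big(\frac{CN\ln q}{q}\Big). \tag{S14}
$$

Here we used $\sigma T\le\theta\sqrt N$, the bound $n!\ge(n/e)^n$, and $(N/n)^n\le(N/K)^K$ for $n\le K\le N/e$.

### C. Fixing the density of open vertices

Fix an integer $\ell\ge3$ and the grid $u_i=i\theta/\ell$, $0\le i\le\ell$. For each pair $i<i'$, choose two intervals in $[0,\theta]$, within $\theta/\ell^2$ of $u_i$ and $u_{i'}$ respectively. We call them windows and take all windows to be disjoint.

For one such pair, let ${\rm av}$ denote the uniform average of $u$ and $u'$ over the two windows. Define an operator on $E_j$ by

$$
(O\Phi)(a)={\rm av}\;(-1)^{|a\cap(u,u')|}\,\Phi(a\cup\{u,u'\}). \tag{S15}
$$

Identify $E_j$ with the fermionic Fock space over $L^2[0,\theta]$. Then $O$ is a constant times the product of the annihilation operators of the two windows, and the sign in Eq. (S15) is their Jordan–Wigner string. Hence $\|O\|\le C_\ell$. Operators belonging to different pairs commute with each other and with each other's adjoints.

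Set $\bar O=N^{-1}\sum_jO_j$ and $o={\rm av}\,e^{-(u'-u)}$. From now on $\Pi$ is the product, over all pairs, of the commuting spectral projectors onto $|{\rm Re}\,\bar O-o|\le1/\ell$.

**Lemma 3.** *For sufficiently large $q$, $\mathbb E_g\|(1-\Pi)\Psi\|_2^2\to0$ as $N\to\infty$.*

*Proof.* Acting on $\Psi$, the operator $O_j$ inserts $\psi_j$ at $u$ and $u'$. The change in $\eta$ is the parity of the jumps on other sites in $(u,u')$. Together with the sign in Eq. (S15), this is the parity of the segment $U$ of the evolution between $u$ and $u'$.

Now $(-1)^{|A|}\psi_j\psi_A\psi_j=(-1)^{|A\cap\{j\}|}\psi_A$. Hence $\bar O$ replaces $U$ by $(1-2\hat n/N)U$. By Eq. (S2), the first two moments of $1-2\hat n/N$ in the vector $U$ average to $G_1$ and $G_2+O(1/N)$. The remaining segments are unitary, so Lemma 1 gives

$$
\mathbb E_g\|(\bar O-{\rm av}\,G)\Psi\|_2^2\to0 .
$$

Since $\|[\bar O,\bar O^\dagger]\|=O(1/N)$, the same holds for ${\rm Re}\,\bar O$. For large $q$ we have $|{\rm av}\,G-o|<1/2\ell$, and Chebyshev's inequality completes the proof. ∎

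Let $d(u,u')$ be the number of open vertices in $(u,u')$. From Eq. (S5),

$$
\langle m_\emptyset,O\,m_\emptyset\rangle={\rm av}\;e^{-r_0(u'-u)}\,(1-2q/N)^{d(u,u')}. \tag{S16}
$$

Call a diagram *regular* if this number is within $3/\ell$ of $o$ for every pair of windows.

**Lemma 4.** *There is $c_\ell>0$, independent of $q$, such that every irregular diagram satisfies $\|\Pi(\phi_\vartheta m_\emptyset)^{\otimes N}\|_2\le2e^{-c_\ell N}$ for all $\vartheta$.*

*Proof.* A site lies in no chord with probability at least $(1-q/N)^K\ge1/C$. The function $\phi_\vartheta$ is the mean of a unimodular variable that equals $1$ on this event. The variance of that variable is $1-|\phi_\vartheta|^2$, so $1-|\phi_\vartheta|^2\ge|1-\phi_\vartheta|^2/C$. Averaging over the hits gives

$$
\|\phi_\vartheta m_\emptyset-m_\emptyset\|_2^2\le C\big(1-\|\phi_\vartheta m_\emptyset\|_2^2\big).
$$

Choose a small $\delta_\ell>0$. If $\|\phi_\vartheta m_\emptyset\|_2^2\le1-\delta_\ell$, the claim is immediate.

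Otherwise the normalized vector is so close to $m_\emptyset$ that each expectation of ${\rm Re}\,O$ changes by at most $1/\ell$. For some pair of windows this expectation then differs from $o$ by more than $2/\ell$. In a product state, ${\rm Re}\,\bar O$ is a mean of $N$ independent bounded variables. Hoeffding's inequality gives the claim. ∎

### D. Completion of the proof

We first show that for every $\epsilon>0$ there is an $\ell$ such that, when $q/N$ is small, all regular diagrams satisfy

$$
\big|\min_RS(m_R)-s_*\big|\le\epsilon. \tag{S17}
$$

Take any sequence of regular diagrams with $\ell\to\infty$ and $q/N\to0$. Let $V$ be the measure with mass $q/N$ at each open vertex. By Eq. (S16), the mass strictly between the windows of a pair $(i,i')$ is at most $\frac12(1-r_0)(u_{i'}-u_i)+o(1)$. The mass including the windows is at least the same quantity, up to $o(1)$. Hence the restriction of $V$ to $[u_1,u_{\ell-1}]$ converges weakly to $\frac12(1-r_0)\,du$.

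For the lower bound, take any cuts and delete the vertices outside $[u_1,u_{\ell-1}]$. Along a subsequence, the row weights converge to $\frac12r\,du$ with $r_0\le r\le1$. Lemma 2(a,c) and Eq. (S10) give $\liminf S(m_R)\ge s_*$.

For the upper bound, fix an island $I$ and let $R$ consist of the open vertices in $I\cap[u_1,u_{\ell-1}]$. Lemma 2(c) gives $S(m_R)\to s[r_I]$. This proves Eq. (S17).

Next use Lemma 2(b) to choose $\delta\in(0,\frac12)$ with $|S_{1\pm\delta}(m_R)-S(m_R)|\le\epsilon$. Neither $\ell$ nor $\delta$ depends on $q$. By Eq. (S14), we may therefore take $q$ so large that Lemma 3 holds and

$$
\ln W\le N\min(c_\ell/2,\;\epsilon\delta/8).
$$

Let $\Psi'$ be $\Pi$ applied to the sum of the regular diagrams. By Eqs. (S11) and (S13) and Lemma 4, the irregular diagrams contribute at most $2We^{-c_\ell N}\to0$ to $\Pi\Psi$ in $L^2$. With Lemma 3 and the truncation bound, this gives $\|\Psi-\Psi'\|_2\to0$ in probability.

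For $\alpha=1\pm\delta$, Eqs. (S1), (S11), (S13) and (S17) give

$$
\|\Psi'\|_{L^{2\alpha}}\le W\exp\Big[N\,\frac{1-\alpha}{2\alpha}\,(s_*\mp2\epsilon)\Big].
$$

By Markov's inequality, the normalized $\Psi'$ satisfies

$$
N(s_*-3\epsilon)\le S_{1+\delta}(\Psi')\le S(\Psi')\le S_{1-\delta}(\Psi')\le N(s_*+3\epsilon)
$$

with probability tending to one. Since $\dim F=2^N$, Fannes' inequality gives $S(\Psi)-S(\Psi')=o(N)$ in probability. This proves Theorem 1. ∎

## IV. THE ENTANGLEMENT TRANSITION

### A. The cost of an island

Let $P_r$ solve Eq. (4), and let $P_0$ be the solution for $r=r_0$. The right side of the equation for $P$ is strictly decreasing in $r$. Hence $0<P_r\le P_0\le1$ for $r\ge r_0$, and $P_r<P_0$ once $r$ has exceeded $r_0$ on a set of positive measure.

Evolve the covector $(1,0)$ backward from $u=\theta$ under Eq. (S9) with $r=r_0$. It stays proportional to $(1,Q)$, where

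$$
-Q'=2wr_0-2Q-2(1-r_0)Q^2,\qquad Q(\theta)=0.
$$

Thus $0\le Q\le Q_\infty$, where the fixed point satisfies

$$
Q_\infty=\frac{\lambda-1}{2(1-r_0)}\le wr_0,\qquad\int_1^\infty Q_\infty\,dz=\frac{v}{1-r_0}.
$$

Pair this covector with the solution $(X,Y)$ for $r$. The pairing equals the determinant $D$ for $r_0$ at $u=0$, and the determinant for $r$ at $u=\theta$. Integrating its logarithmic derivative gives the exact identity

$$
s[r]-s_{\rm H}=\int_0^\theta du\,(r-r_0)\int_1^\infty dz\;\mathcal F(P_r,Q),\qquad\mathcal F(P,Q)=\frac{wP-Q}{1+PQ}. \tag{S18}
$$

The function $\mathcal F$ is strictly increasing in $P$. It is bounded below by the integrable function $-Q_\infty$.

### B. The transition is first order

Equation (6) gives $1\le De^{-(\lambda-1)\theta}\le1+wr_0$. Therefore

$$
0\le s_{\rm H}-v\theta\le h\Big(\frac{1-\sqrt{1-r_0}}2\Big). \tag{S19}
$$

Since $s_*\le\ln2$, the time $\theta_{\rm P}=\inf\{\theta:s_*<s_{\rm H}\}$ is finite. By continuity, $s_*=s_{\rm H}$ at $\theta_{\rm P}$.

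Suppose that some $r\ne r_0$ has $s[r]\le s_{\rm H}$ at a time $\theta_1$. Extend it by $r_0$ to later times. Equation (4) gives

$$
s[r]-s_{\rm H}\le-r_0\int_{\theta_1}^\theta du\int_1^\infty dz\;w\,(P_0-P_r)<0\qquad(\theta>\theta_1). \tag{S20}
$$

This shows that $s_*<s_{\rm H}$ for all $\theta>\theta_{\rm P}$. It also proves Eq. (8), provided such an $r$ exists at $\theta_1=\theta_{\rm P}$.

Take $\theta_n\downarrow\theta_{\rm P}$ and functions $r_n$ with $s[r_n]<s_{\rm H}(\theta_n)$. If $\|r_n-r_0\|_1$ does not tend to zero, a weak-* limit point is the required $r$, and necessarily $\theta_{\rm P}>0$.

It remains to exclude $\|r_n-r_0\|_1\to0$. In that case $P_{r_n}\to P_0$ uniformly for each $z$. At $\theta=\theta_{\rm P}$ define

$$
\kappa(u)=\int_1^\infty\mathcal F(P_0,Q)\,dz .
$$

For every $n$, the inner integral in Eq. (S18) is negative at some time. Fatou's lemma shows that $\kappa$ is lower semicontinuous and that $\min\kappa\le0$. At $u=0$ we have $P_0=1$ and $Q<w$, and at $u=\theta_{\rm P}$ we have $Q=0$. So $\kappa>0$ at both endpoints, and the minimum lies at an interior point $u_0$.

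The constant-coefficient equations give

$$
|P_0'|\le C(1+w)e^{-2\lambda u},\qquad|Q'|\le Cw\,e^{-2\lambda(\theta_{\rm P}-u)}.
$$

Since $\lambda$ grows as $\sqrt w$, we may differentiate $\kappa$ under the integral at interior points. Hence $\kappa'(u_0)=0$.

Now take the island $I=[u_0,u_0+\delta]$. On $I$ we have $P_{r_I}\le P_0$ for all $w$, and $P_0-P_{r_I}\ge(u-u_0)/C$ for $w\in[1,2]$. For small $\delta$, Eq. (S18) gives

$$
s[r_I]-s_{\rm H}\le\int_I\kappa\,du-\frac{\delta^2}{C}\le o(\delta^2)-\frac{\delta^2}{C}<0 .
$$

This contradicts $s_*=s_{\rm H}$ at $\theta_{\rm P}$. The island therefore appears with finite length, and Eq. (8) follows.

### C. Late times and weak dissipation

Apply Lemma 2(a,c), deleting either the steps inside $I$ or the steps outside it. This gives

$$
s[r_I]\ge s_{\rm H}(\theta-|I|),\qquad s[r_I]\ge h\Big(\frac{1-e^{-|I|}}2\Big)\ge\big(1-e^{-2|I|}\big)\ln2. \tag{S21}
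$$

Either $I$ or its complement has length at least $\theta/2$. Hence $s_*\to\ln2$ as $\theta\to\infty$.

Let $r_0\le\frac12$ and put $y=1/P_{r_I}$. Inside $I$ we have $(y+w)'=2(y+w)$. Outside $I$, the function $y$ cannot increase while it exceeds the fixed point $(1+\lambda)/[2(1-r_0)]\le2+w$. It follows that

$$
P_{r_I}\ge\frac{e^{-2|I|}}{2(1+w)}.
$$

Using $1+PQ\le1+w$ and $\int_1^\infty w(1+w)^{-2}dz=\frac23$, we obtain

$$
\int_1^\infty\mathcal F(P_{r_I},Q)\,dz\ge\tfrac13e^{-2|I|}-2v .
$$

An island can thus lower the entropy only if $e^{-2|I|}<6v$. Equation (S21) then gives $s[r_I]\ge(1-6v)\ln2$. This proves the last claim of Theorem 2 for $\theta>\theta_{\rm P}$, and continuity extends it to $\theta_{\rm P}$. ∎

As $r_0\to0$, the right side of Eq. (S19) is $O(v)$. Hence $v\theta_{\rm P}=\ln2+O(v)$, which is Eq. (9).

## V. THE PURITY

The Hilbert–Schmidt inner product of the maps $X\mapsto\pm U^\dagger XU$ and $X\mapsto\pm U'^\dagger XU'$ of Sec. I A equals $2^N|\langle U,U'\rangle|^2$. The purity is therefore

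$$
Z(\mu,T)={\rm Tr}\,\rho^2=2^{-N}\|e^{T\mathcal L}\|_2^2 .
$$

For $H=0$ it equals $Z_0=[(1+e^{-2\mu T})/2]^N$.

For complex $x$ define

$$
f(x)=\ln\frac{\|e^{T(\mathrm ix\,{\rm ad}_H-\mu\hat n)}\|_2}{\|e^{-\mu T\hat n}\|_2},\qquad\Lambda=2\|H\|T .
$$

The function $f$ is continuous and subharmonic. The inequality ${\rm Tr}\,e^{X^\dagger}e^X\le{\rm Tr}\,e^{X+X^\dagger}$ [20] gives $f(x)\le\Lambda|{\rm Im}\,x|$. In particular $f(1)\le0$, which is the lower bound in Eq. (10).

At $x=\mathrm i$ the exponent is Hermitian, so $f(\mathrm i)\ge-\Lambda$. The function $f-\Lambda\,{\rm Im}\,x$ is nonpositive and subharmonic in the upper half plane. It is therefore bounded by its Poisson integral:

$$
-2\Lambda\le\int_{\mathbb R}\frac{f(x)\,dx}{\pi(1+x^2)} .
$$

Since $f\le0$ on the real line, some $x\in[1,1+\delta]$ satisfies $f(x)\ge-10\pi\Lambda/\delta$.

For this $x$ we have $Z(\mu/x,xT)=Z_0e^{2f(x)}$. On $[0,xT]$, the probability of any jump record at strength $\mu/x$ is at most $e^{\mu NT(x-1)/2}$ times its probability at strength $\mu$. The two density matrices obey the same inequality. The purity also decreases with time, because $e^{\tau\mathcal L}$ is a contraction. Combining these facts,

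$$
Z(\mu,T)\ge Z(\mu,xT)\ge e^{-\mu NT\delta}\,Z(\mu/x,xT)\ge Z_0\exp\Big(-\mu NT\delta-\frac{20\pi\Lambda}{\delta}\Big).
$$

Setting $T=2t$ gives the upper bound in Eq. (10) and proves Theorem 3. ∎
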